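\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pb}{\mathbb{P}^{\rm bond}}
\newcommand{\bW}{\bar{W}}
\newcommand{\bI}{\bar{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}

\title{Optimal bond percolation bounds for spatial epidemics\\ with dependent infectivity and susceptibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an epidemic on a directed graph whose vertices carry i.i.d.\ pairs of weights, an infectivity and a susceptibility, which may depend on each other. Meester and Trapman bounded its connection probabilities from above by those of independent bond percolation, assuming that the transmission probability is a concave function of the product of the two relevant weights. We ask for the smallest bond parameter that gives such a bound, and we assume only that the transmission probability is monotone in the weights. If $\pi_n$ is the probability that a given self-avoiding path of $n$ edges is open, no parameter below $p_*=\sup_n\pi_n^{1/n}$ can work. We prove that $p_*$ does work on every graph when the weights are positively or negatively quadrant dependent. In the positive case $p_*$ is the spectral radius of the transmission operator. On graphs without directed cycles, $p_*$ works for every joint law. For arbitrary laws on arbitrary graphs we prove the bound with parameter $2p_*-p_*^2$, which is optimal within a factor of two; whether $p_*$ itself suffices there is left open. The bounds of Meester and Trapman and of Miller follow from the same criterion.
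\end{abstract}

\section{Introduction, background and main results}

The final outcome of an $SIR$ epidemic on a directed graph $G=(V,E)$ can be described without reference to time. Call the edge $uv$ open if $u$, once infected, would transmit the disease to $v$. The individuals who are ever infected are then those that can be reached from an initial case along open edges. When individuals differ in how easily they pass on and contract the disease, edges with a common vertex are dependent, and it is useful to compare the model with one in which they are not.

We work with the model of Meester and Trapman \cite{MT}. The graph $G$ is countable and locally finite, and has no loops or multiple edges. Each vertex $v$ has an infectivity $W_v$ and a susceptibility $\bW_v$. The pairs $(W_v,\bW_v)$ are independent copies of a pair $(W,\bW)$ with values in a product $I\times\bI$ of intervals in $[0,\infty)$. Given all weights, the edges are independent, and $uv$ is open with probability $\kappa(W_u,\bW_v)$. Our only standing assumption is that
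\[
\kappa:I\times\bI\to[0,1]\quad\text{is Borel measurable and non-decreasing in each argument.}
\]
We write $\PP$ for the law of this model, and $\Pb_p$ for the law under which edges are open independently with probability $p$.

The comparison concerns the following events. A path is a finite or infinite sequence of vertices in which each consecutive pair is an edge. A single vertex counts as an open path, and infinite paths are required to visit each vertex finitely often. For a collection $\Xi$ of paths, $\cC^\Xi$ is the event that some member of $\Xi$ is open. Given an enumeration of $E$, let $E^{(n)}$ consist of the first $n$ edges. Let $\Xi_n$ consist of the finite members of $\Xi$ that use only edges of $E^{(n)}$, together with the infinite members stopped just before their first edge outside $E^{(n)}$.

\begin{definition}[\cite{MT}]\label{def:hop}
The collection $\Xi$ is \emph{hoppable} if it has the following two properties.
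\begin{itemize}
\item Suppose that $\xi,\eta\in\Xi$, possibly equal, both visit a vertex $v$, at any positions including the first and the last. Then following $\xi$ up to its visit and $\eta$ from its visit onwards gives a member of $\Xi$.
\item For some enumeration of $E$, the indicator of $\cC^{\Xi_n}$ converges to that of $\cC^\Xi$.
\end{itemize}
A number $p\in[0,1]$ is a \emph{bond bound} on $G$ if
\[
\PP(\cC^\Xi)\le\Pb_p(\cC^\Xi)\qquad\text{for every hoppable collection $\Xi$ of paths in $G$.}
\]
\end{definition}

The paths from $u$ to $v$ form a hoppable collection, as do the infinite paths from $u$. A bond bound therefore controls the probability that a given individual is infected, the expected final size, and the probability of an infinite outbreak.

Building on Kuulasmaa \cite{Kuu}, Meester and Trapman \cite[Theorem 1.1]{MT} proved that if $\kappa(x,y)=\varphi(xy)$ with $\varphi$ non-decreasing and concave, then
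\begin{equation}\label{eq:MT}
p_{\rm MT}=\varphi\bigl(\max\{\E(W\bW),\,\E(W)\E(\bW)\}\bigr)
\end{equation}
is a bond bound on every graph. For \emph{independent} $W$ and $\bW$, Miller \cite{Mil} bounded the size and probability of an epidemic by those of bond percolation with the same edge density, without assuming concavity. Since \eqref{eq:MT} involves moments of the weights, it can equal $1$ even when almost all edges are closed.

There is a simple limit to any improvement. Let $\pi_0=1$, and let
\[
\pi_n=\E\Bigl(\prod_{i=1}^n\kappa(W_{i-1},\bW_i)\Bigr),\qquad p_*=\sup_{n\ge1}\pi_n^{1/n},
\]
where the pairs $(W_i,\bW_i)$ are independent copies of $(W,\bW)$. A single self-avoiding path of $n$ edges is a hoppable collection, and it is open with probability $\pi_n$. Hence
\begin{equation}\label{eq:lower}
\text{if $G$ has arbitrarily long self-avoiding paths, every bond bound on $G$ is at least $p_*$.}
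\end{equation}

The numbers $\pi_n$ are generated by the \emph{transmission operator}
\[
(Tf)(y)=\E\bigl(f(\bW)\,\kappa(W,y)\bigr),\qquad y\in\bI,
\]
which acts on bounded Borel functions. Indeed $\pi_n=\E((T^n\one)(\bW))$, and so
$\sup T^{n+1}\one\le\pi_n\le\sup T^n\one$. Since $\sup T^n\one$ is the operator norm of $T^n$, the limit
\[
\rho=\lim_{n\to\infty}\pi_n^{1/n}
\]
exists and is the spectral radius of $T$. Clearly $p_*\ge\max\{\pi_1,\rho\}$.

Following Lehmann \cite{Leh}, we call $W$ and $\bW$ \emph{positively quadrant dependent} if
\[
\PP(W>s,\ \bW>t)\ge\PP(W>s)\,\PP(\bW>t)\qquad\text{for all }s,t,
\]
and \emph{negatively quadrant dependent} if the reverse inequality always holds. The positive case includes $W=\bW$. More generally, it includes weights that are increasing functions of common independent factors, such as age and state of health.

Our first result identifies the best possible bond bound.

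\begin{theorem}\label{thm:opt}
Suppose that at least one of the following conditions holds.
\begin{itemize}
\item[\rm(i)] $W$ and $\bW$ are positively quadrant dependent.
\item[\rm(ii)] $W$ and $\bW$ are negatively quadrant dependent.
\item[\rm(iii)] $\kappa(x,y)=(1-a(x))b_0(y)+a(x)b_1(y)$, where $a,b_0,b_1$ are non-decreasing functions with values in $[0,1]$ and $b_0\le b_1$.
\item[\rm(iv)] $G$ has no directed cycles.
\end{itemize}
Then every $p\in[p_*,1]$ is a bond bound on $G$. If $G$ has arbitrarily long self-avoiding paths, there are no others. Moreover, $p_*=\rho$ under {\rm(i)}, $p_*=\pi_1$ under {\rm(ii)}, and $p_*=\max\{\pi_1,\rho\}$ under {\rm(iii)}.
\end{theorem}

Conditions (i)--(iii) put no restriction on the graph, and (iii) and (iv) put none on the joint law. Condition (iii) covers factorisable connection functions, and also every model in which $W$ takes only two values.

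With no condition at all, we lose at most a factor of two.

\begin{theorem}\label{thm:two}
For every joint law of $(W,\bW)$, the number $2p_*-p_*^2$ is a bond bound on every graph.
\end{theorem}

Under the hypotheses of \cite{MT} there is also an explicit bound that is never worse than \eqref{eq:MT}.

\begin{theorem}\label{thm:concave}
Let $\kappa(x,y)=\varphi(xy)$, where $\varphi:[0,\infty)\to[0,1]$ is non-decreasing and concave, and let $w=\E(W)\in(0,\infty)$. Then
\[
q=\max\Bigl\{\E\bigl(\varphi(w\bW)\bigr),\ \frac1w\,\E\bigl(W\varphi(w\bW)\bigr)\Bigr\}
\]
is a bond bound on every graph, and $q\le p_{\rm MT}$. The inequality is strict if $\varphi$ is strictly concave, $W>0$ almost surely and $\bW$ is not almost surely constant.
\end{theorem}

If $\E(W)$ is $0$ or $\infty$, then $p_{\rm MT}$ already bounds every conditional edge probability, so nothing is lost by excluding these cases.

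Sometimes the two marginal laws are known but the dependence is not. Let $\rho^+$ be the value of $\rho$ for the comonotone coupling, in which both weights are non-decreasing functions of one uniform random variable.

\begin{corollary}\label{cor:marg}
The number $\rho^+$ is a bond bound on every graph for every joint law with the given marginals, and it is the smallest number with this property.
\end{corollary}

All of these results, apart from case (iv) of Theorem \ref{thm:opt}, come from one criterion, Theorem \ref{thm:crit} below. Before discussing them we give two examples.

\begin{example}
Let $\kappa(x,y)=\min\{xy,1\}$. Let $W=\bW$ equal $\varepsilon^{-1/2}$ with probability $\varepsilon\in(0,1)$, and $\varepsilon^{1/2}$ otherwise. Then $\E(W^2)\ge1$, so $p_{\rm MT}=1$. On functions of the two weight values, $T$ has matrix
\[
\begin{pmatrix}\varepsilon(1-\varepsilon)&\varepsilon\\ 1-\varepsilon&\varepsilon\end{pmatrix}.
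\]
By Theorem \ref{thm:opt}(i), the optimal bond bound is the positive root $\rho$ of
\[
z^2-\varepsilon(2-\varepsilon)z-\varepsilon(1-\varepsilon)^2=0.
\]
As $\varepsilon\to0$ we have $\rho\sim\sqrt\varepsilon$, whereas the edge density is $\pi_1\sim3\varepsilon$. For $\varepsilon\le0.15$ we have $\rho<1/2$. On the square lattice, with edges in both directions, the outbreak is then almost surely finite, because the critical bond parameter is $1/2$ \cite{Gri}.
\end{example}

\begin{example}
For general laws, $p_*$ can be much larger than $\max\{\pi_1,\rho\}$. Keep $\kappa(x,y)=\min\{xy,1\}$. Let $(W,\bW)$ equal $(\varepsilon^{-1/2},\varepsilon^{-1/2})$ with probability $\varepsilon$, and each of $(\varepsilon^{1/2},0)$ and $(0,\varepsilon^{1/2})$ with probability $(1-\varepsilon)/2$. The interior vertices of an open path must all be of the first kind, and we find
\[
\pi_1=\varepsilon+\tfrac14\varepsilon(1-\varepsilon)^2,\qquad
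\pi_n=\tfrac14(1+\varepsilon)^2\varepsilon^{n-1}\quad(n\ge2).
\]
Thus $\max\{\pi_1,\rho\}\le5\varepsilon/4$, while $p_*\ge\pi_2^{1/2}\ge\sqrt\varepsilon/2$.
\end{example}

\section{Discussion}

We collect some comments on earlier work and on the scope of the results.

\begin{itemize}
\item For independent weights, both (i) and (ii) hold and $p_*=\pi_1$, which is Miller's bound. For $\kappa(x,y)=xy$ on $[0,1]^2$ we have $\pi_1=\E(W)\E(\bW)$ and $\rho=\E(W\bW)$, so (iii) gives back \eqref{eq:MT}. Thus $\pi_1$ and $\rho$ are what the two terms in \eqref{eq:MT} become for a general connection function.

\item Several tools below are borrowed. Conditioning on everything outside one vertex is the method of Kuulasmaa \cite{Kuu}, extended to dependent weights by Meester and Trapman \cite{MT}. Miller \cite{Mil} used Chebyshev's inequality to separate the edges leaving a vertex. The supporting line in the proof of Theorem \ref{thm:concave} is taken from \cite{MT}. The new ingredients are the criterion of Theorem \ref{thm:crit} and inequality \eqref{eq:key}. The latter replaces one attempt to infect a vertex by an independent coin toss. If the toss fails, the weights of the vertex keep their \emph{original} law, so failed attempts leave no conditioning behind.

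\item Spectral radii of operators like $T$ are known to give the threshold in large randomly mixing populations \cite{DHM} and in inhomogeneous random graphs \cite{BJR}. Theorem \ref{thm:opt}(i) uses the same quantity in an exact inequality on an arbitrary graph. Among recent papers, El Khalifi \cite{ElK} shows that the final size of a heterogeneous $SIR$ model increases with the concordance of the two weights, which is close in spirit to Corollary \ref{cor:marg}. Gupta and Landry \cite{GL} study how correlated weights interact with network structure. Hiraoka and Saram\"aki \cite{HS} ask when an epidemic and bond percolation agree exactly.

\item Suppose that $W=\bW$ and that $\kappa$ and $E$ are symmetric. Then the set reached from a vertex has the law of its cluster in the undirected model \cite{CD,MT}, so Theorem \ref{thm:opt}(i) also applies to undirected percolation with vertex weights. Whenever $W=\bW$, bounding $T$ by its Hilbert--Schmidt norm gives the convenient estimate $\rho^2\le\E(\kappa(W,W')^2)$, with $W'$ an independent copy of $W$.

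\item Reversing all edges, and interchanging the two weights and the two arguments of $\kappa$, leaves each $\pi_n$ unchanged. It also preserves condition \eqref{eq:finite} below. Hence (iii) and Theorem \ref{thm:concave} have mirror images. In particular, $p_*$ is a bond bound on every graph if $\bW$ takes only two values.

\item In Definition \ref{def:hop} we have made explicit that one may hop at the ends of a path. This is needed for the erasure of loops used in \cite{MT}. The event that a prescribed cycle is open is not covered.

\item We conjecture that $p_*$ is a bond bound for every joint law on every graph. We have not proved this. If $G$ has directed cycles and none of (i)--(iii) holds, our general estimate only places the optimal parameter in $[p_*,2p_*-p_*^2]$, and Theorem \ref{thm:crit} may narrow this interval in a given model. The difficulty is visible in the proof of Lemma \ref{lem:key}. The convex combination there has coefficients that depend on the rest of the configuration, and we handle this by making one function dominate both of its terms.
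\end{itemize}

\section{Proofs}

If $p_*=0$, then almost surely no edge is open and all claims are immediate. We therefore assume that $p_*>0$, which is equivalent to $\pi_1>0$.

For a finite subgraph $H$ of $G$ and vertex sets $A$ and $B$, write $A\leadsto_HB$ for the event that an open path in $H$ leads from $A$ to $B$. We shall verify the condition
\begin{equation}\label{eq:finite}
\PP(A\leadsto_HB)\le\Pb_p(A\leadsto_HB)\qquad\text{for all finite $H\subset G$ and all $A,B$.}
\end{equation}
The right-hand side is continuous and non-decreasing in $p$, and the condition holds for $p=1$. So the values of $p$ satisfying \eqref{eq:finite} form a closed interval with right endpoint $1$.

\begin{theorem}\label{thm:crit}
Let $p\in(0,1]$. Suppose that there is a non-decreasing function $k:\bI\to[0,1]$ with
\begin{equation}\label{eq:crit}
T\one\le k,\qquad Tk\le pk,\qquad \E\bigl(k(\bW)\bigr)\le p.
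\end{equation}
Then \eqref{eq:finite} holds for every graph $G$, and every number in $[p,1]$ is a bond bound on $G$.
\end{theorem}

One may think of $k(y)$ as the chance that a typical infected individual infects a neighbour of susceptibility $y$. The first condition says that $k$ dominates an initial case. The other two say that this domination is inherited, at cost $p$, by the next generation.

We begin with the reduction to finite graphs.

\begin{lemma}\label{lem:finite}
If $p$ satisfies \eqref{eq:finite}, then $p$ is a bond bound on $G$.
\end{lemma}

\begin{proof}
Let $\Xi$ be hoppable. By bounded convergence, it suffices to compare the probabilities of $\cC^{\Xi_n}$. If $\Xi_n$ is empty or contains a path without edges, there is nothing to prove. Otherwise, let $H$ be the finite graph formed by the edges of the members of $\Xi_n$, and let $A$ and $B$ be the sets of their first and last vertices. We claim that every path $v_0\dots v_\ell$ in $H$ from $A$ to $B$ belongs to $\Xi_n$. This gives $\cC^{\Xi_n}=\{A\leadsto_HB\}$.

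Some member of $\Xi$ starts at $v_0$. If a member starts with $v_0\dots v_j$ and $j<\ell$, hop at $v_j$ to a member that uses the edge $v_jv_{j+1}$. By induction, some member starts with $v_0\dots v_\ell$. Since $v_\ell\in B$, there is also a member that either ends at $v_\ell$, or is infinite and leaves $v_\ell$ by an edge outside $E^{(n)}$. Hopping to it at $v_\ell$ shows that $v_0\dots v_\ell\in\Xi_n$.
\end{proof}

For $s,t\in[0,1]$ write $s\oplus t=s+t-st$, so that $\bigoplus_is_i=1-\prod_i(1-s_i)$. The empty $\oplus$-sum is $0$. This operation is non-decreasing in each argument, and we apply it to functions pointwise. We write $m(f)$ for the integral of $f$ with respect to a measure $m$.

\begin{lemma}[Chebyshev's inequality]\label{lem:cheb}
Let $m$ be a finite measure on an interval, and let $f_1,\dots,f_d$ be non-decreasing functions with values in $[0,1]$. Then
\begin{equation}\label{eq:cheb}
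m(\one)\,m(f_1f_2)\ge m(f_1)\,m(f_2).
\end{equation}
If $m(\one)\le1$, then also
\begin{equation}\label{eq:or}
m\Bigl(\bigoplus_{i=1}^df_i\Bigr)\le\bigoplus_{i=1}^dm(f_i).
\end{equation}
\end{lemma}

\begin{proof}
Integrating $(f_1(x)-f_1(x'))(f_2(x)-f_2(x'))\ge0$ with respect to $m\otimes m$ gives \eqref{eq:cheb}. If $m(\one)\le1$, it follows that $m(f_1f_2)\ge m(f_1)m(f_2)$, which is \eqref{eq:or} for $d=2$. Since $f_1\oplus f_2$ is again non-decreasing, induction gives the general case.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $p$ and $k$ satisfy \eqref{eq:crit}. For $y_1,\dots,y_d\in\bI$, where $d\ge0$, put
\[
g(x)=\bigoplus_{j=1}^d\kappa(x,y_j),\qquad g^*=\bigoplus_{j=1}^dk(y_j).
\]
Alternatively, put $g=\one$ and $g^*=1$. Then for every non-decreasing $F:\bI\to[0,1]$,
\begin{equation}\label{eq:key}
\E\bigl((k\oplus F)(\bW)\,g(W)\bigr)\le p\,g^*+(1-p)\,\E\bigl(F(\bW)\,g(W)\bigr).
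\end{equation}
\end{lemma}

\begin{proof}
Define a measure on $\bI$ by $m(f)=\E(f(\bW)g(W))$. We first show that
\begin{equation}\label{eq:twobounds}
m(\one)\le g^*,\qquad m(k)\le p\,g^*.
\end{equation}
For $g=\one$ this is immediate from \eqref{eq:crit}. In the other case, apply \eqref{eq:or} to the functions $\kappa(\cdot,y_j)$. With the law of $W$ as the measure, this gives
\[
m(\one)\le\bigoplus_j(T\one)(y_j)\le g^*.
\]
With the measure $p^{-1}\E(k(\bW);\,W\in\cdot\,)$, whose mass is at most $1$, it gives
\[
p^{-1}m(k)\le\bigoplus_jp^{-1}(Tk)(y_j)\le g^*.
\]

If $m(\one)=0$, then \eqref{eq:key} is trivial. Otherwise let $z=m(F)/m(\one)\in[0,1]$. By \eqref{eq:cheb} we have $m(kF)\ge z\,m(k)$. Therefore
\[
m(k\oplus F)-(1-p)\,m(F)=m(k)-m(kF)+p\,m(F)\le(1-z)\,m(k)+z\,p\,m(\one).
\]
By \eqref{eq:twobounds}, the right-hand side is at most $p\,g^*$.
\end{proof}

To iterate the lemma, we let infection enter a finite graph $H$ from outside. A \emph{seed} is a pair $(v,f)$, where $v$ is a vertex of $H$ and $f:\bI\to[0,1]$ is non-decreasing. Given the weights, the seed is \emph{active} with probability $f(\bW_v)$, independently of the edges and of other seeds. Several seeds may sit at the same vertex.

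Fix a target set $B$; when vertices are deleted from $H$, they are also deleted from $B$. For a finite list $\sigma$ of seeds, let $\Phi(H,\sigma)$ be the probability that an open path leads from a vertex with an active seed to $B$. We call this event \emph{success}. Let $\Phi_p(H,\sigma)$ be its probability when all edges are open, and all seeds active, independently with probability $p$. Note that $\Phi_p$ depends on the positions of the seeds but not on their functions, and that $\Phi$ is non-decreasing in the seed functions.

\begin{lemma}\label{lem:start}
Let $A$ and $B$ be disjoint vertex sets of $H$. Let $\sigma$ contain one seed $(u,T\one)$ for each edge $au$ of $H$ with $a\in A$ and $u\notin A$. Then
\[
\PP(A\leadsto_HB)\le\Phi(H-A,\sigma),\qquad\Pb_p(A\leadsto_HB)=\Phi_p(H-A,\sigma).
\]
\end{lemma}

\begin{proof}
Condition on the weights and edge states in $H-A$, and let $C$ be the set of vertices from which an open path in $H-A$ leads to $B$. Considering the last visit of a path to $A$, we see that $A\leadsto_HB$ if and only if some edge from $A$ to $C$ is open. This proves the equality.

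Under $\PP$, the weights of the vertices of $A$ are independent of each other and of the conditioning. By \eqref{eq:or}, the conditional probability of an open edge from $A$ to $C$ is therefore at most the $\oplus$-sum of $(T\one)(\bW_u)$ over the edges $au$ with $a\in A$ and $u\in C$. That $\oplus$-sum is the conditional probability of success in $(H-A,\sigma)$.
\end{proof}

We next record how success depends on one vertex $v$. Let $\mathcal F_v$ be the $\sigma$-field generated by the weights and edge states in $H-v$ and by the states of the seeds not at $v$. Let $R$ be the set of vertices reached in $H-v$ from an active seed not at $v$. Let $C$ be the set of vertices from which an open path in $H-v$ leads to $B\setminus\{v\}$. Both sets are $\mathcal F_v$-measurable, and so is the event $D=\{R\cap B\ne\emptyset\}$.

On $D$, success is certain. Off $D$, a successful self-avoiding path must contain $v$, so success occurs exactly when both of the following hold:
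\begin{itemize}
\item a seed at $v$ is active, or an edge from $R$ to $v$ is open;
\item $v\in B$, or an edge from $v$ to $C$ is open.
\end{itemize}
Given the weights, these two events are independent. Hence, off $D$, the conditional probability of success given $\mathcal F_v$ is
\begin{equation}\label{eq:local}
\E\bigl(F_\sigma(\bW)\,g(W)\bigr),
\end{equation}
where the expectation is over an independent pair $(W,\bW)$ only. Here
\[
F_\sigma(y)=\bigoplus_{(v,f)\in\sigma}f(y)\ \oplus\bigoplus_{u\in R:\ uv\in H}\kappa(W_u,y),
\qquad
g(x)=\begin{cases}\displaystyle\bigoplus_{u\in C:\ vu\in H}\kappa(x,\bW_u),&v\notin B,\\[1mm] 1,&v\in B.\end{cases}
\]

Finally, for a non-decreasing $f:\bI\to[0,1]$, let $\sigma^{v,f}$ be the list on $H-v$ made up of the seeds of $\sigma$ not at $v$ and one new seed $(u,f)$ for each edge $vu$ of $H$. Put
\[
\Psi(f)=\Phi(H-v,\sigma^{v,f}),\qquad\Psi_p=\Phi_p(H-v,\sigma^{v,f})\qquad\text{if }v\notin B,
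\]
and $\Psi(f)=\Psi_p=1$ if $v\in B$. Conditioning on $\mathcal F_v$ gives
\begin{equation}\label{eq:psi}
\Psi(f)=\E\bigl(\one_D+\one_{D^c}\,g^*_f\bigr),\qquad
g^*_f=\begin{cases}\displaystyle\bigoplus_{u\in C:\ vu\in H}f(\bW_u),&v\notin B,\\[1mm] 1,&v\in B.\end{cases}
\end{equation}
In the bond model, $\Psi_p$ is the conditional probability of success given that a specified seed at $v$ is active. Indeed, in that case the edges into $v$ and the other seeds at $v$ are irrelevant, and the edges out of $v$ act as seeds.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
We claim that $\Phi(H,\sigma)\le\Phi_p(H,\sigma)$ whenever all seeds of $\sigma$ have function $k$. We use induction on the number of vertices of $H$ and, for a fixed number of vertices, on the number of seeds. With no seeds, both sides are $0$.

Otherwise choose a seed, say at $v$, and let $\sigma'$ be $\sigma$ with this seed removed. The $\sigma$-field $\mathcal F_v$, the event $D$ and the function $g$ are the same for both lists, and $F_\sigma=k\oplus F_{\sigma'}$. The function $F_{\sigma'}$ is non-decreasing. Off $D$, Lemma \ref{lem:key} therefore gives
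\[
\E\bigl(F_\sigma(\bW)g(W)\bigr)\le p\,g_k^*+(1-p)\,\E\bigl(F_{\sigma'}(\bW)g(W)\bigr).
\]
On $D$, all the conditional probabilities involved equal $1$. Taking expectations and using \eqref{eq:local} and \eqref{eq:psi}, we obtain
\[
\Phi(H,\sigma)\le p\,\Psi(k)+(1-p)\,\Phi(H,\sigma').
\]
The induction hypothesis gives $\Psi(k)\le\Psi_p$ and $\Phi(H,\sigma')\le\Phi_p(H,\sigma')$. In the bond model, conditioning on the chosen seed gives
\[
\Phi_p(H,\sigma)=p\,\Psi_p+(1-p)\,\Phi_p(H,\sigma').
\]
This proves the claim.

If $A$ meets $B$, both sides of \eqref{eq:finite} equal $1$. If not, \eqref{eq:finite} follows from Lemma \ref{lem:start}, the inequality $T\one\le k$ and the claim. Lemma \ref{lem:finite} completes the proof.
\end{proof}

For arbitrary joint laws, we need a way of measuring seed functions that takes all the $\pi_n$ into account. Define $r_0=\one$ and
\[
r_{n+1}(x)=p_*^{-1}\,\E\bigl(\kappa(x,\bW)\,r_n(W)\bigr),\qquad
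m_n(f)=\E\bigl(f(\bW)\,r_n(W)\bigr).
\]
For non-decreasing $f:\bI\to[0,1]$, put
\[
\|f\|=\sup_{n\ge0}m_n(f).
\]

\begin{lemma}\label{lem:norm}
Let $f,f':\bI\to[0,1]$ be non-decreasing. Then $Tf$ is non-decreasing, and
\[
Tf\le\E\bigl(f(\bW)\bigr)\le\|f\|\le1,\qquad\|Tf\|\le p_*\|f\|,\qquad\|f\oplus f'\|\le\|f\|\oplus\|f'\|.
\]
\end{lemma}

\begin{proof}
The function $Tf$ is non-decreasing because $\kappa$ is. It is at most $\E(f(\bW))=m_0(f)$ because $\kappa\le1$. By Fubini's theorem,
\[
m_n(Tf)=p_*\,m_{n+1}(f),
\]
which gives the bound on $\|Tf\|$. Iterating this identity yields
\[
m_n(\one)=p_*^{-n}\,m_0(T^n\one)=p_*^{-n}\pi_n\le1.
\]
Hence $\|f\|\le1$. It also follows that \eqref{eq:or} applies to each $m_n$, which gives the last inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We verify \eqref{eq:finite} in each case. A non-negative non-decreasing function is a mixture of indicators of half-lines. So positive quadrant dependence implies
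\begin{equation}\label{eq:pqd}
\E\bigl(f(\bW)f'(W)\bigr)\ge\E\bigl(f(\bW)\bigr)\,\E\bigl(f'(W)\bigr)
\end{equation}
for bounded non-negative non-decreasing $f$ and $f'$, and negative quadrant dependence implies the reverse inequality.

\medskip\noindent\textbf{(i)} We show that \eqref{eq:finite} holds with $p=\rho$. This is trivial if $\rho=1$; otherwise it is enough to treat every $p\in(\rho,1]$. For such $p$, the series
\[
h=\sum_{n\ge0}p^{-n}\,T^n\one
\]
converges uniformly. Its sum is non-decreasing, and $Th=p(h-\one)\le ph$. Let $Z=\E(h(\bW))\ge1$ and $k=Th/Z$. Then $k$ is non-decreasing, and $0\le k\le1$ because $\kappa\le1$. By \eqref{eq:pqd},
\[
(Th)(y)=\E\bigl(h(\bW)\kappa(W,y)\bigr)\ge Z\,(T\one)(y),
\]
so $k\ge T\one$. From $k\le ph/Z$ we get $\E(k(\bW))\le p$ and $Tk\le p\,Th/Z=pk$. Thus Theorem \ref{thm:crit} applies.

\medskip\noindent\textbf{(ii)} Take $k=T\one$ and $p=\pi_1=\E(k(\bW))$. The reverse of \eqref{eq:pqd} gives $Tk\le\pi_1T\one=pk$. By Theorem \ref{thm:crit}, \eqref{eq:finite} holds with $p=\pi_1$.

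\medskip\noindent\textbf{(iii)} For $t\in[0,1]$, put
\[
k_t=b_0+t(b_1-b_0),\qquad e(t)=\E\bigl(k_t(\bW)\bigr),\qquad c(t)=\E\bigl(k_t(\bW)\,a(W)\bigr).
\]
Each $k_t$ is a non-decreasing function with values in $[0,1]$, and $k_t$ is non-decreasing in $t$. We have $T\one=k_{t_0}$ with $t_0=\E(a(W))$, and
\[
Tk_t=e(t)\,b_0+c(t)\,(b_1-b_0).
\]
The functions $e$ and $c$ are continuous, and $c(1)\le e(1)$. Hence there is a smallest $t\in[t_0,1]$ with $c(t)\le t\,e(t)$. For this $t$, the conditions \eqref{eq:crit} hold with $k=k_t$ and $p=e(t)\ge\pi_1>0$.

If $t=t_0$, then $p=\pi_1$. If $t>t_0$, continuity forces $c(t)=t\,e(t)$, so $Tk_t=pk_t$. In that case
\[
p^{n+1}=\E\bigl((T^nk_t)(\bW)\bigr)\le\pi_n\qquad\text{for all }n,
\]
and therefore $p\le\rho$. In both cases, \eqref{eq:finite} holds with parameter $\max\{\pi_1,\rho\}$.

\medskip\noindent\textbf{(iv)} Let $p=p_*$. We claim that $\Phi(H,\sigma)\le\Phi_p(H,\sigma)$ whenever $H$ has no directed cycles and every seed function $f$ satisfies $\|f\|\le p$. We use induction on the number of vertices, the empty graph being trivial.

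Choose a vertex $v$ with no incoming edge in $H$. Let $d$ be the number of seeds at $v$, and let $\sigma''$ be $\sigma$ with these seeds removed. If $d=0$, deleting $v$ changes neither probability. So assume that $d\ge1$, and let $s=1-(1-p)^d$.

Since $v$ has no incoming edges, $F=F_\sigma$ is not random. Lemma \ref{lem:norm} gives $\|F\|\le s$. The same lemma shows that $f=TF/s$ is non-decreasing, takes values in $[0,1]$, and satisfies $\|f\|\le p$. The measure $s^{-1}\E(F(\bW);\,W\in\cdot\,)$ has mass at most $1$, and the integral of $\kappa(\cdot,y)$ with respect to it is $f(y)$. By \eqref{eq:or} when $v\notin B$, and by the bound on the mass when $v\in B$,
\[
\E\bigl(F(\bW)g(W)\bigr)\le s\,g_f^*.
\]
Since $\PP(D)=\Phi(H-v,\sigma'')$, equations \eqref{eq:local} and \eqref{eq:psi} now give
\[
\Phi(H,\sigma)\le s\,\Psi(f)+(1-s)\,\Phi(H-v,\sigma'').
\]
By the induction hypothesis, the right-hand side is at most
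\[
s\,\Psi_p+(1-s)\,\Phi_p(H-v,\sigma'')=\Phi_p(H,\sigma).
\]
This proves the claim. As $\|T\one\|\le p_*$, Lemma \ref{lem:start} gives \eqref{eq:finite} with $p=p_*$.

\medskip
In every case we have established \eqref{eq:finite} with a parameter that is at most $p_*$. By Lemma \ref{lem:finite}, every number in $[p_*,1]$ is a bond bound on $G$, and \eqref{eq:lower} gives the optimality. In cases (i)--(iii) the argument applies to every graph, in particular to a directed half-line. By \eqref{eq:lower}, the parameters $\rho$, $\pi_1$ and $\max\{\pi_1,\rho\}$ found in these cases are at least $p_*$, and hence equal to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $p=p_*\oplus p_*=2p_*-p_*^2$. Define
\[
f_0=0,\qquad f_{j+1}=\max\{T\one,\ p^{-1}Tf_j\}.
\]
We show by induction that $f_j$ is non-decreasing, takes values in $[0,1]$, and satisfies $\|f_j\|\le p$. If this holds for $f_j$, then by Lemma \ref{lem:norm} both $T\one$ and $p^{-1}Tf_j$ are non-decreasing functions with values in $[0,1]$, and both have norm at most $p_*$. The maximum of two numbers in $[0,1]$ is at most their $\oplus$-sum, so
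\[
\|f_{j+1}\|\le\|T\one\oplus p^{-1}Tf_j\|\le p_*\oplus p_*=p.
\]

Since $T$ preserves order, $f_j$ increases with $j$ to a non-decreasing function $k$ with values in $[0,1]$. By monotone convergence, $k=\max\{T\one,p^{-1}Tk\}$ and $\E(k(\bW))\le p$. Thus \eqref{eq:crit} holds, and Theorem \ref{thm:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
Take $k(y)=\varphi(wy)$. Fix $y$, and let $\alpha+\beta x$ be a supporting line at $x=w$ of the concave function $x\mapsto\varphi(xy)$. Thus
\[
\varphi(xy)\le\alpha+\beta x\quad\text{for all }x\ge0,\qquad\alpha+\beta w=k(y).
\]
We have $\alpha\ge\varphi(0)\ge0$, and $\beta\ge0$ because $\varphi$ is non-decreasing. It follows that $(T\one)(y)\le\alpha+\beta w=k(y)$, and that
\[
(Tk)(y)\le\alpha\,\E\bigl(k(\bW)\bigr)+\beta\,\E\bigl(Wk(\bW)\bigr)\le q\,(\alpha+\beta w)=q\,k(y).
\]
Also $0<\pi_1\le\E(k(\bW))\le q\le1$. Hence $q$ is a bond bound by Theorem \ref{thm:crit}.

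Jensen's inequality, applied under $\PP$ and under the probability measure with density $W/w$, gives
\[
\E\bigl(\varphi(w\bW)\bigr)\le\varphi\bigl(\E(W)\E(\bW)\bigr),\qquad
w^{-1}\E\bigl(W\varphi(w\bW)\bigr)\le\varphi\bigl(\E(W\bW)\bigr),
\]
where $\varphi(\infty)$ means $\sup\varphi$. So $q\le p_{\rm MT}$. Under the additional assumptions, $\bW$ is non-constant under both measures, and both inequalities are strict.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:marg}]
Every coupling satisfies
\[
\PP(W>s,\ \bW>t)\le\min\{\PP(W>s),\PP(\bW>t)\},
\]
with equality for the comonotone one. In particular, the comonotone coupling is positively quadrant dependent. Let $T^+$ be its transmission operator. Writing non-decreasing functions as mixtures of indicators, we obtain $Tk\le T^+k$ for every non-decreasing $k:\bI\to[0,1]$.

For $p\in(\rho^+,1]$, take the function $k$ constructed for $T^+$ in the proof of Theorem \ref{thm:opt}(i). Then $Tk\le T^+k\le pk$, and the other two conditions in \eqref{eq:crit} involve only the marginals. Thus \eqref{eq:finite} holds for all such $p$, and hence for $p=\rho^+$. By Lemma \ref{lem:finite}, $\rho^+$ is a bond bound. By \eqref{eq:lower}, no smaller number is a bond bound for the comonotone coupling on a directed half-line.
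\end{proof}

\end{document}
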